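\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{mathtools,amsthm,amsmath,amssymb}
\usepackage[a4paper, total={6in, 8in}]{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{definition}[prop]{Definition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corollary}[prop]{Corollary}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Hyperbolic equations with an arrow of time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of G\aa rding, a differential operator with constant coefficients that is hyperbolic towards the future is also hyperbolic towards the past. The standard classes of hyperbolic operators with variable coefficients share this property. We prove that it fails in general, even for real polynomial coefficients that do not depend on time. We give a first order system on $\R^{1+4}$ whose forward Cauchy problem is well posed in $L^2$. For every smooth zeroth order term it has a retarded Green's operator, while the backward problem is not locally solvable, even in distributions. Consequently, strong hyperbolicity is preserved neither by time reversal nor by transposition. We also give a scalar third order operator on $\R^{1+3}$ that has a retarded Green's operator but no advanced one.
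\end{abstract}

\tableofcontents

\section{Introduction}

Hyperbolic equations, in contrast to parabolic ones, are commonly regarded as reversible: if the present determines the future in a stable way, then it does the same for the past. For constant coefficients this is part of G\aa rding's theory, in which hyperbolicity with respect to a covector implies hyperbolicity with respect to its negative; see \cite{Garding} and \cite[Theorem 12.4.1]{H2}. In field theory on curved spacetimes reversibility is built into the definitions, as a Green hyperbolic operator is required to have both a retarded and an advanced Green's operator \cite{Baer}.

The question is whether G\aa rding's theorem extends to variable coefficients. Suppose that a linear operator has smooth coefficients, that the surfaces of constant time are non-characteristic, and that the forward Cauchy problem is well posed. Must the backward problem be well posed too?

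The general results in the subject point to a positive answer. The characteristic roots must be real \cite{Lax,Mizohata}, and $L^2$ well-posedness of a first order system requires a bounded microlocal symmetriser \cite{IP}. Neither condition distinguishes the two directions of time. The same is true of the usual sufficient conditions, from the symmetric systems of Friedrichs \cite{Friedrichs} to M\'etivier's theorem on Lipschitz microlocal symmetrisers \cite{Metivier}. For analytic coefficients, real roots imply that the local Cauchy problem is solvable in both directions in hyperfunctions \cite{BS} and in Gevrey classes of small index \cite{Bronshtein}. One-sided behaviour is known for transport equations with discontinuous coefficients \cite{BJM}, and is easy to produce if the time slices may be characteristic, as for $1+x^2\partial_t$. To our knowledge, the question as stated above has not been decided.

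Here we answer it in the negative. The simplest of our examples to write down is
\begin{equation}\label{scalar}
P=(\partial_t+c\,\partial_x)\left(\partial_t^2-\partial_x^2-(x^2+z^4)\partial_y^2\right)+c\kappa z^2\partial_y^2
\end{equation}
on $\R^{1+3}$, with small positive constants $c$ and $\kappa$. It has a retarded Green's operator and no advanced one (Theorem \ref{scalartheorem}).

One might suspect that this depends on a delicate choice of lower order terms. Our main result, Theorem \ref{maintheorem}, shows that a direction of time can be singled out by the principal part alone. It concerns a real $6\times6$ first order system with time-independent coefficients of degree at most two. Towards the future this system is well posed without loss of derivatives, and it is \textit{strongly hyperbolic}, meaning that it stays well posed when any zeroth order term is added. Towards the past, no zeroth order term makes it locally solvable. This bears on the problem, discussed in \cite{Metivier}, of characterising the systems that are well posed in $L^2$: no criterion that is invariant under time reversal or under transposition can be both necessary and sufficient.

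The closest earlier examples are the $3\times3$ systems in \cite[Section 3]{Metivier}, which show that a bounded symmetriser does not guarantee well-posedness. From them we take the idea of an acoustic system that degenerates like $x\partial_y$ and has a non-symmetric coupling which keeps the roots real. The new ingredients are a drift of the medium and a coupling of fixed sign. Informally, sound waves are trapped near $x=0$, while the remaining modes are carried past by the drift. The coupling damps the former and amplifies the latter, at a rate that becomes arbitrarily large as $z\to0$. A passing mode spends so little time near $x=0$ that its total gain is bounded, whereas a trapped wave is damped indefinitely.

We fix definitions and introduce the system in Section \ref{background}. Section \ref{future} constructs a decreasing energy, and from it the retarded Green's operator. In Section \ref{past} we establish an obstruction to solvability towards the past and deduce the main theorem. Section \ref{scalarsection} treats the operator \eqref{scalar}, and Section \ref{outlook} lists some remaining questions. Two technical lemmas are proved in the appendix.

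\section{Background}\label{background}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ inner product and norm, and $\ip{\cdot}{\cdot}=\re(\cdot,\cdot)$. The Schwartz space is $\sS$, and $D^*$ is the formal adjoint of $D$. We use the following standard fact on symmetric hyperbolic systems \cite{Friedrichs,Baer}. If the $A_j$ are constant Hermitian matrices and $B$ is smooth, then the Cauchy problem for $\partial_t+\sum A_j\partial_j+B$ with smooth data has a unique smooth solution for all times. This solution depends smoothly on parameters in $B$ and the data, and its speed of propagation is bounded in terms of the $A_j$ alone.

\subsection{One-sided well-posedness}

Points of spacetime are written $(t,q)$, where $q=(x,w,y,z)\in\R^4$ or $q=(x,y,z)\in\R^3$. In the second case, all terms that involve $w$ are to be deleted. To describe supports we use the metric
\begin{equation*}
g=-25\,dt^2+g_0,\qquad g_0=dx^2+dw^2+dz^2+\frac{dy^2}{1+x^2+N^2w^2+z^4},
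\end{equation*}
where $N\geq1$ is a constant. Along a curve of finite $g_0$-length the coordinates $x,w,z$ are bounded, and hence so is $y$. Thus $g_0$ is complete and $g$ is globally hyperbolic. The causal future $J^+(t',q')$ consists of the points with $\dist(q,q')\leq5(t-t')$.

\begin{definition}
Let $D$ be a linear differential operator with smooth coefficients.
\begin{itemize}
\item $D$ is \textbf{well posed towards the future} if, for every test function $f$, there is exactly one smooth solution of $Du=f$ that vanishes for $t\ll0$, and this solution satisfies $\supp u\subset J^+(\supp f)$.
\item $D$ is \textbf{locally solvable towards the past} if the origin has an open neighbourhood $O$ such that, for every $f\in C_c^\infty(O)$ supported in $\{t\leq0\}$, there is a $u\in\mathcal D'(O)$ supported in $\{t\leq0\}$ with $Du=f$.
\end{itemize}
\end{definition}

In the first case, $f\mapsto u$ is a retarded Green's operator in the sense of \cite{Baer}. If the time slices are non-characteristic, it also follows that the forward Cauchy problem with data in $C_c^\infty$ has a unique smooth solution. Indeed, by Borel's theorem one may subtract a test function that solves the problem to infinite order on the initial surface.

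The second property is deliberately weak. It holds if the backward Cauchy problem has smooth solutions near the origin. It also holds if $D$ has an advanced Green's operator with respect to any metric for which $t$ is a time function.

\begin{lemma}\label{separation}
Let $\Sigma\subset\{t\geq s\}$ be compact, and let $(t_0,q_0)\notin J^+(\Sigma)$ with $t_0\geq s$. There is a smooth function $\ell(q)$, constant outside a compact set and with $|d\ell|_{g_0}\leq5/4$, such that
\begin{equation*}
\Theta=5(t-t_0)+\ell(q)
\end{equation*}
is negative at $(t_0,q_0)$ and positive on $\Sigma$, and $\{\Theta\leq0,\ t\geq s\}$ is compact.
\end{lemma}
\begin{proof}
There is a $\delta>0$ such that $5(t-t_0)+\dist(q,q_0)\geq2\delta$ on $\Sigma$. Take $R>5(t_0-s)+2\delta$, and mollify the $1$-Lipschitz function $\min(\dist(q,q_0),R)-\delta$. At a sufficiently small scale this changes it by less than $\delta$ and gives $|d\ell|_{g_0}\leq5/4$.
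\end{proof}

\subsection{An acoustic system with drift}

Let $0<c,\kappa\leq1/2$. On $\R^{1+4}$ we introduce a vector field $T$ and two $5$-tuples of vector fields,
\begin{equation*}
T=\partial_t+c\,\partial_x,\qquad
V^\pm=\left(\partial_x,\ (x\pm\kappa z^2)\partial_y,\ z^2\partial_y,\ \partial_w,\ Nw\,\partial_y\right).
\end{equation*}
For a function $u=(p,v)$ with values in $\C\times\C^5$, we set
\begin{equation}\label{system}
L_\kappa u=\left(Tp-V^+\cdot v,\ Tv-V^-p\right),
\end{equation}
where $V^+\cdot v=\sum_jV_j^+v_j$. This operator has the form $\partial_t+\sum A_j(q)\partial_j$ with real polynomial matrices $A_j$. Exchanging $V^+$ and $V^-$ gives $L_{-\kappa}$, whose coefficient matrices are the transposes of the $A_j$. As all the vector fields are divergence free,
\begin{equation}\label{adjoint}
L_\kappa^*=-L_{-\kappa}.
\end{equation}

Suppose that we replace $\partial_y$ by $i\eta$ with $\eta>0$, and measure $t,x,w$ in units of $\eta^{-1/2}$. Then $L_\kappa u=0$ turns into the \textbf{model system}
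\begin{equation}\label{model}
Tp=V_d^+\cdot v,\qquad Tv=V_d^-p,\qquad
V_d^\pm=\left(\partial_x,\ i(x\pm\kappa d),\ id,\ \partial_w,\ iNw\right),
\end{equation}
in the variables $(t,x,w)$. It depends on $\eta$ and $z$ only through the parameter $d=\eta^{1/2}z^2$. The asymmetry in time comes from the fact that $\kappa d$ is never negative.

\section{Evolution towards the future}\label{future}

\subsection{A decreasing energy}

A unit of physical time corresponds to a time $\eta^{1/2}$ in the model system, so we need a bound that is uniform in both $t$ and $d$. We obtain it by adding three corrections to the squared $L^2$ norm. They are of familiar types: a normal form correction, a bounded monotone weight as in \cite{Alinhac}, and a cross term as in the theory of hypocoercivity \cite{Villani}.

\begin{prop}\label{energy}
There is an absolute constant $\delta_0>0$ with the following property. If
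\begin{equation}\label{smallness}
N^{-1}+\kappa+c\leq\delta_0
\end{equation}
and $d\geq0$, then every solution $U=(p,v)\in C^1(\R;\sS(\R^2))$ of \eqref{model} satisfies $\|U(t)\|\leq2\|U(0)\|$ for all $t\geq0$.
\end{prop}

\begin{proof}
In this proof all constants, including those implied by $\lesssim$, are independent of $N,\kappa,c,d$ and $U$. We drop the subscript from $V_d^\pm$, and note that its components are skew-symmetric. Set
\begin{equation*}
H=-V^+\cdot V^-=-\partial_x^2-\partial_w^2+x^2+N^2w^2+(1-\kappa^2)d^2,\qquad\Omega=H^{1/2}.
\end{equation*}
The operator $H$ is invertible on $\sS$, and its lowest eigenvalue is
\begin{equation}\label{mu}
\mu^2=1+N+(1-\kappa^2)d^2.
\end{equation}
In particular $d\leq2\mu$. We use the weights
\begin{equation*}
\rho(x)=(x^2+\mu^2)^{-1/2},\qquad m(x)=-\mu^{-1}\arctan(x/\mu),
\end{equation*}
which satisfy $m'=-\rho^2$, $|m|\lesssim\mu^{-1}$ and $(|x|+d)\rho\lesssim1$. Since $\kappa\leq1/2$, both $\|V^\pm h\|^2$ and $\|\rho^{-1}h\|^2$ are at most $2\|\Omega h\|^2$. Together with the dual inequalities, this gives
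\begin{equation}\label{basic}
\|V^\pm h\|+\|\rho^{-1}h\|\lesssim\|\Omega h\|,\qquad
\|\Omega^{-1}V^+\cdot v\|\lesssim\|v\|,\qquad
\|\Omega^{-1}h\|\lesssim\|\rho h\|.
\end{equation}

\textit{Step 1: splitting the solution.} Define
\begin{equation*}
\varphi=-H^{-1}V^+\cdot v,\qquad\omega=v-V^-\varphi,\qquad\chi=H^{-1}p.
\end{equation*}
The pair $(\varphi,\chi)$ describes the sound waves, and $\omega$ is the part carried by the drift. We have
\begin{equation}\label{split}
V^+\cdot\omega=0,\qquad v_2=i(x-\kappa d)\varphi+\omega_2,\qquad
\|\Omega\varphi\|+\|\omega\|+\|H\chi\|\lesssim\|U\|.
\end{equation}
The only commutators we need are $[T,H]=2cx$ and $[T,V^\pm]=ic\,e_2$, where $e_2$ is the second basis vector of $\C^5$. Applying $T$ to $H\varphi=-V^+\cdot v$, to $H\chi=p$ and to the definition of $\omega$, we find
\begin{equation}\label{motion}
T\varphi=p+ck,\qquad T\chi=-\varphi+cl,\qquad T\omega=-cV^-k-ic\varphi\,e_2,
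\end{equation}
where
\begin{equation*}
k=-H^{-1}(2x\varphi+iv_2)=-H^{-1}\bigl((x+\kappa d)\varphi+i\omega_2\bigr),\qquad l=-2H^{-1}(x\chi).
\end{equation*}
We measure errors by
\begin{equation*}
\alpha=\|\varphi\|,\qquad\beta=\|\rho\omega\|,\qquad\gamma=\|\Omega\chi\|,\qquad\Delta=\alpha^2+\beta^2+\gamma^2.
\end{equation*}
By \eqref{basic},
\begin{equation}\label{errors}
\|\Omega k\|+\|\rho^{-1}k\|\lesssim\alpha+\beta,\qquad
\|\rho^{-1}l\|\lesssim\gamma,\qquad
\|T\omega\|\lesssim c(\alpha+\beta).
\end{equation}
Time derivatives below are computed from the identity
\begin{equation*}
\frac{d}{dt}\ip{a h_1}{h_2}=\ip{aTh_1}{h_2}+\ip{ah_1}{Th_2}+c\ip{a'h_1}{h_2},\qquad a=a(x).
\end{equation*}

\textit{Step 2: damping of the sound waves.} As $V^--V^+=-2i\kappa d\,e_2$,
\begin{equation}\label{normderivative}
\frac{d}{dt}\|U\|^2=2\ip{(V^--V^+)p}{v}=-4\kappa d\,\ip{ip}{v_2}.
\end{equation}
To cancel this term, let
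\begin{equation*}
Q_1=\ip{i\varphi}{v_2}-\tfrac12\ip{(x-\kappa d)\varphi}{\varphi}.
\end{equation*}
Using $Tv_2=i(x-\kappa d)p$, and then the formula for $v_2$ in \eqref{split}, we calculate
\begin{align*}
\dot Q_1&=\ip{i(p+ck)}{v_2}+\ip{\varphi}{(x-\kappa d)p}-\ip{(x-\kappa d)\varphi}{p+ck}-\tfrac c2\alpha^2\\
&=\ip{ip}{v_2}+c\ip{ik}{\omega_2}-\tfrac c2\alpha^2.
\end{align*}
Now $|\ip{ik}{\omega_2}|\leq\|\rho^{-1}k\|\,\beta\lesssim(\alpha+\beta)\beta$. Hence there is an absolute constant $C_1>0$ with
\begin{equation}\label{Q1}
\dot Q_1\leq\ip{ip}{v_2}+c\left(-\tfrac14\alpha^2+C_1\beta^2\right).
\end{equation}

\textit{Step 3: escape of the drifting part.} Let
\begin{equation*}
Q_2=\ip{m\omega}{\omega}-2c\ip{im\chi}{\omega_2}.
\end{equation*}
By \eqref{motion}, the derivative of the first term contains $-2c\ip{im\varphi}{\omega_2}$, and the derivative of the second contains its negative. What remains is
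\begin{equation*}
\dot Q_2=-c\beta^2-2c\ip{V^-k}{m\omega}-2c^2\ip{iml}{\omega_2}+2c^2\ip{i\rho^2\chi}{\omega_2}-2c\ip{im\chi}{T\omega_2}.
\end{equation*}
The last three terms are $O(c^2\Delta)$ by \eqref{errors}. For the second, the constraint $V^+\cdot\omega=0$ gives $V^+\cdot(m\omega)=-\rho^2\omega_1$, so that
\begin{equation*}
\ip{V^-k}{m\omega}=\ip{V^+k}{m\omega}-2\kappa d\ip{ik}{m\omega_2}
=\ip{k}{\rho^2\omega_1}-2\kappa d\ip{ik}{m\omega_2}.
\end{equation*}
As $\rho^2\leq N^{-1}$ and $d|m|\lesssim1$, this is bounded in modulus by a constant times $(N^{-1}+\kappa)\|\rho^{-1}k\|\,\beta$. Therefore
\begin{equation}\label{Q2}
\dot Q_2\leq c\left(-\beta^2+C(N^{-1}+\kappa+c)\Delta\right).
\end{equation}

\textit{Step 4: the full energy.} Let $Q_3=-c\ip{\varphi}{\chi}$. Since $\ip{p}{\chi}=\gamma^2$,
\begin{equation}\label{Q3}
\dot Q_3=c(\alpha^2-\gamma^2)-c^2\ip{k}{\chi}-c^2\ip{\varphi}{l}\leq c\left(\alpha^2-\gamma^2+Cc\Delta\right).
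\end{equation}
Put $Q=Q_1+(C_1+1)Q_2+\frac18Q_3$. By \eqref{Q1}, \eqref{Q2} and \eqref{Q3},
\begin{equation*}
\dot Q\leq\ip{ip}{v_2}-c\left(\tfrac18-C\delta_0\right)\Delta\leq\ip{ip}{v_2}
\end{equation*}
if $\delta_0$ is small. Because $\kappa d\geq0$, it follows from \eqref{normderivative} that
\begin{equation*}
\mathcal E=\|U\|^2+4\kappa d\,Q
\end{equation*}
is non-increasing. Finally, \eqref{basic} and \eqref{split} give $\|\varphi\|\lesssim\mu^{-1}\|U\|$ and $\|(x-\kappa d)\varphi\|\lesssim\|U\|$. With $|m|\lesssim\mu^{-1}$, this yields $|Q|\lesssim\mu^{-1}\|U\|^2$, so that $|4\kappa d\,Q|\lesssim\kappa\|U\|^2$. After decreasing $\delta_0$ we have $\frac12\|U\|^2\leq\mathcal E\leq\frac32\|U\|^2$, and the proposition follows.
\end{proof}

\subsection{The retarded Green's operator}

In this subsection we assume \eqref{smallness} and write $L=L_\kappa$. The letter $B$ denotes a smooth $6\times6$ matrix function on $\R^{1+4}$.

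\begin{prop}\label{L2}
Suppose that $|B|\leq b$. For $u_s\in L^2$ and $f\in L^1_{\mathrm{loc}}([s,\infty);L^2)$, the equation $(L+B)u=f$ has a unique distributional solution $u\in C([s,\infty);L^2)$ with $u(s)=u_s$. It satisfies
\begin{equation}\label{L2estimate}
\|u(t)\|\leq2e^{2b(t-s)}\|u_s\|+2\int_s^te^{2b(t-t')}\|f(t')\|\,dt'.
\end{equation}
If $u_s=0$ and both $B$ and $f$ are test functions, then $u$ is smooth.
\end{prop}
\begin{proof}
Let $\mathcal C$ be the space of functions on $\R^4$ whose Fourier transform in $y$ is a test function. It is dense in $\sS$. After this Fourier transform, $L$ and $-L^*$ are symmetric hyperbolic systems in $(t,x,w)$ with constant principal part and parameters $(\eta,z)$. Their evolutions therefore preserve $\mathcal C$, in both directions of time.

We apply Proposition \ref{energy} for each $z$ and $\eta>0$, and to the complex conjugate for $\eta<0$. By Plancherel's theorem, the forward evolution for $L$ extends from $\mathcal C$ to a strongly continuous semigroup $E(t)$ on $L^2$ with $\|E(t)\|\leq2$. Pairing with $\mathcal C$-valued solutions of the adjoint equation shows that solutions of $Lu=0$ in $C([s,\infty);L^2)$ are determined by their initial values. Our problem is thus equivalent to
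\begin{equation}\label{duhamel}
u(t)=E(t-s)u_s+\int_s^tE(t-t')(f-Bu)(t')\,dt'.
\end{equation}
Picard iteration and Gr\"onwall's inequality give existence, uniqueness and \eqref{L2estimate}.

For regularity, consider the scalar operators
\begin{equation*}
1,\ x,\ w,\ y,\ z,\ z^2,\ \partial_x,\ \partial_w,\ \partial_y,\ \partial_z,\ z\partial_y.
\end{equation*}
Their span is stable under commutation with $T$ and the $V_j^\pm$. Let $Z_nu$ be the vector obtained by applying all products of $n$ of them to $u$. If $u$ is a $\mathcal C$-valued solution of $Lu=0$, then $LZ_nu=C_nZ_nu$ for a constant matrix $C_n$. By \eqref{L2estimate} with $b=0$ and Gr\"onwall's inequality, $E(t)$ is bounded in the norm $\|Z_n\cdot\|$, locally uniformly in $t$. These norms define the topology of $\sS$, so $E(t)$ is a strongly continuous semigroup on $\sS$. Multiplication by a test function $B$ is bounded in each of the norms, so the Picard iteration for \eqref{duhamel} converges in $C([s,t_1];\sS)$ for every $t_1$. The equation then gives smoothness in $t$.
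\end{proof}

\begin{prop}\label{retarded}
For every smooth $B$, the operator $L+B$ is well posed towards the future.
\end{prop}
\begin{proof}
Let $u$ be smooth and vanish for $t\leq s$, and suppose that $f=(L+B)u$ has compact support. We claim that $\supp u\subset J^+(\supp f)$, which also implies uniqueness.

Take $(t_0,q_0)\notin J^+(\supp f)$ with $t_0\geq s$, and let $\ell$ and $\Theta$ be as in Lemma \ref{separation}. Let $\tilde u=\vartheta u$, where $\vartheta$ is a test function equal to $1$ near $\{\Theta\leq0,\ t\geq s\}$. Then $\tilde f=(L+B)\tilde u$ is a test function supported in $\{\Theta\geq0\}$. We may cut $B$ off outside $\supp\vartheta$. The commutator $[L,\ell]$ is a matrix function with
\begin{equation*}
|[L,\ell]|\leq c|\partial_x\ell|+\max_\pm|V^\pm\ell|\leq(c+\sqrt2)|d\ell|_{g_0}\leq5/2.
\end{equation*}
For $r>0$ we have $(L+B+r[L,\ell])(e^{-r\ell}\tilde u)=e^{-r\ell}\tilde f$. Hence \eqref{L2estimate} gives
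\begin{equation*}
\|(e^{-r\Theta}\tilde u)(t)\|\leq C(t)\int_s^t\|(e^{-r\Theta}\tilde f)(t')\|\,dt',
\end{equation*}
with $C(t)$ independent of $r$. The right-hand side stays bounded as $r\to\infty$, so $\tilde u$ vanishes where $\Theta<0$. This proves the claim.

For existence, let $f$ be a test function, and let $\vartheta_n$ be a test function equal to $1$ on the compact set $J^+(\supp f)\cap\{t\leq n\}$. Proposition \ref{L2} provides a smooth solution of $(L+\vartheta_nB)u_n=f$ that vanishes for $t\ll0$. By the claim it is supported in $J^+(\supp f)$, so it solves $(L+B)u_n=f$ for $t\leq n$. By \eqref{L2estimate}, $u_{n+1}=u_n$ for $t\leq n$. The $u_n$ therefore glue to the required solution.
\end{proof}

\section{Failure of solvability towards the past}\label{past}

\subsection{An obstruction from growing modes}

We now show that a growing mode of a scaling limit of $D^*$ prevents $D$ from being locally solvable towards the past. The strategy is classical. Baire's theorem turns solvability for each $f$ into a uniform estimate, as in \cite[Chapter VI]{H0}, and this estimate is violated by asymptotic solutions, as in \cite{Lax,IP}.

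For $0<\eps\leq1$, define
\begin{equation*}
\iota_\eps(t,x,w,y,z)=(\eps^2t,\eps^2x,\eps^2w,\eps y,\eps z),\qquad
R_\eps U=e^{iy/\eps^4}\,U\circ\iota_\eps^{-1}.
\end{equation*}

\begin{definition}
An operator $D$ has the \textbf{adjoint model} $M_0$ if there is an integer $k\geq0$ such that the coefficients of
\begin{equation*}
M(\eps)=-\eps^kR_\eps^{-1}D^*R_\eps
\end{equation*}
are finite sums of terms $a\cdot(b\circ\iota_\eps)$, with $a$ a polynomial in $(\eps,t,q)$ and $b$ a bounded smooth function with bounded derivatives, and $M(0)=M_0$.
\end{definition}

\begin{definition}
Fix a compact set $Y\subset\R^2$ and a number $\Lambda\geq0$. A family $(U_S)_{S\geq2}$ of smooth functions on $\{t\leq0\}$ is \textbf{controlled} if $U_S$ is supported in $\{t\geq-S,\ (y,z)\in Y\}$, and if for all multi-indices $I,J$ there is a constant $C$ such that
\begin{equation*}
|q^I\partial_{t,q}^JU_S|\leq CS^Ce^{\Lambda(t+S)}\quad\text{for all }S\geq2.
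\end{equation*}
An operator $M_0$ has \textbf{controlled solutions} if for every $Y$ there is a $\Lambda$ such that every controlled family is the image under $M_0$ of a controlled family.
\end{definition}

The essential point is that the rate $\Lambda$ does not depend on $I$ and $J$. Differential operators with polynomial coefficients preserve controlled families.

\begin{prop}\label{obstruction}
Suppose that $D$ has an adjoint model $M_0$ with controlled solutions. Suppose also that
\begin{equation*}
M_0\bigl(e^{\lambda(z)t}\Phi(q)\bigr)=0,
\end{equation*}
where $0\neq\Phi\in\sS$ is compactly supported in $(y,z)$, and $\lambda$ is smooth with $\re\lambda>0$ near $\supp\Phi$. Then $D$ is not locally solvable towards the past.
\end{prop}

\begin{proof}
Assume that $D$ is solvable in $O$. Let $K\subset O$ be a closed cube centred at the origin, and set $K^-=K\cap\{t\leq0\}$. Let $\mathcal F$ be the Fr\'echet space of smooth functions supported in $K^-$, and let $v$ range over the smooth functions supported in $K$.

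For $f\in\mathcal F$ with solution $u$, we have $(v,f)=(D^*v,u)$. Near $K$, the distribution $u$ has finite order and is supported in a half-space, so its value on $D^*v$ is bounded by a $C^m$ norm taken over $K^-$ only \cite[Theorem 2.3.10]{H1}. Thus $\mathcal F$ is the union of the closed, absolutely convex sets
\begin{equation*}
\left\{f\ \middle|\ |(v,f)|\leq m\|D^*v\|_{C^m(K^-)}\text{ for all }v\right\},\qquad m\in\mathbb N.
\end{equation*}
By Baire's theorem one of them is a neighbourhood of zero. Hence, for some $C$ and $m$,
\begin{equation}\label{apriori}
|(v,f)|\leq C\|f\|_{C^m}\|D^*v\|_{C^m(K^-)}\quad\text{for all }f\text{ and }v.
\end{equation}

We now construct asymptotic solutions. Choose $\sigma>0$ with $\re\lambda\geq2\sigma$ on $\supp\Phi$. Let $Y$ contain the support of $\Phi$ in $(y,z)$, and let $\Lambda$ be the corresponding rate. Fix
\begin{equation*}
r=8m+k+9,\qquad\text{and an integer }n\geq r+(\Lambda+1)r/\sigma.
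\end{equation*}
From here on, implied constants are independent of $\eps$ and $S$. By Taylor's theorem,
\begin{equation*}
M(\eps)=\sum_{j=0}^n\eps^jM_j+\eps^{n+1}\tilde M(\eps).
\end{equation*}
The $M_j$ have polynomial coefficients, and each derivative of the coefficients of $\tilde M(\eps)$ is bounded by a polynomial in $(t,q)$, uniformly in $\eps$.

Let $\theta$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. The family
\begin{equation*}
U_0=\theta(t+S)\,e^{\lambda(z)t}\Phi(q)
\end{equation*}
is controlled; we suppress the index $S$. As $M_0U_0$ is supported where $t\leq1-S$, all its derivatives are $O(e^{-\sigma S})$. Choose controlled families $U_1,\dots,U_n$ with
\begin{equation*}
M_0U_j=-\sum_{i=1}^jM_iU_{j-i}.
\end{equation*}
They do not depend on $\eps$. For $U=\sum_{j=0}^n\eps^jU_j$, every derivative of $M(\eps)U$ is then
\begin{equation*}
O\bigl(e^{-\sigma S}+\eps^{n+1}e^{(\Lambda+1)S}\bigr)
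\end{equation*}
on $\{t\leq0\}$. Given a small $\eps_0>0$, we take $S=(r/\sigma)\log(1/\eps_0)$ and $\eps\in[\eps_0,2\eps_0]$. This makes the error $O(\eps^r)$.

Extend $U$ smoothly to $t>0$ in any way, and set $v=\vartheta R_\eps U$, where $\vartheta$ is a fixed test function supported in $K$ and equal to $1$ near the origin. The function $R_\eps U$ vanishes for $t\leq-\eps^2S$, and $\eps^2S\to0$. In the half-space $t\leq0$, derivatives of $\vartheta$ therefore contribute only where the rescaled variable satisfies $|q|\gtrsim1/\eps$. There all derivatives of $U$ are $O(\eps^je^{(\Lambda+1)S})$ for every $j$. As each derivative in the original variables costs at most $\eps^{-4}$, we obtain
\begin{equation}\label{residual}
\|D^*v\|_{C^m(K^-)}\lesssim\eps^{r-4m-k}.
\end{equation}

On $\{-1<t<0\}$ the function $U_0$ is non-zero and independent of $S$. Fix a test function $F$ supported there with $(U_0,F)=1$, and put $f=R_\eps F$. For small $\eps$ we have $f\in\mathcal F$, $\|f\|_{C^m}\lesssim\eps^{-4m}$, and $\vartheta=1$ on $\supp f$. The Jacobian of $\iota_\eps$ is at least $\eps^8$, so
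\begin{equation*}
|(v,f)|\geq\eps^8|G_S(\eps)|,\qquad G_S(\eps)=\sum_{j=0}^n\eps^j(U_j,F).
\end{equation*}
The coefficients of $G_S$ may be large, but it is a polynomial of degree at most $n$ with $G_S(0)=1$. By equivalence of norms on such polynomials, applied to $s\mapsto G_S(\eps_0s)$, we can choose $\eps\in[\eps_0,2\eps_0]$ with $|G_S(\eps)|\geq c_n>0$, where $c_n$ depends only on $n$. Now \eqref{apriori} and \eqref{residual} give
\begin{equation*}
\eps^8\lesssim\eps^{r-8m-k}=\eps^9,
\end{equation*}
which is false for small $\eps_0$.
\end{proof}

\subsection{Application to the acoustic system}

The two hypotheses of Proposition \ref{obstruction} are supplied by the following lemmas, which are proved in Appendix \ref{appendix}. We state them so that they also cover the scalar operator. We write $T_\lambda=\lambda+c\,\partial_x$, which is invertible on $\sS(\R)$ when $\re\lambda>0$.

\begin{lemma}\label{controlled}
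Let $A_1$ be a skew-symmetric linear combination of $x,w,\partial_x,\partial_w$ with constant matrix coefficients, and let $A_2(z)$ be a smooth matrix function. Then $\partial_t-A_1-A_2(z)$ has controlled solutions.
\end{lemma}

\begin{lemma}\label{mode}
Let $\nu\in\{0,1\}$ and $\kappa>0$, and let $\mu$ be a positive smooth function of $d$. Put $H_0=-\partial_x^2+x^2-1$. For every sufficiently small $c>0$ there are $\lambda(d)\in\C$ and $0\neq\psi_d\in\sS(\R)$, depending smoothly on $d$ near $d=1$, such that $\re\lambda(d)>0$ and
\begin{equation}\label{modeequation}
\left(H_0+\mu^2+(\lambda+\nu c\,\partial_x)^2\right)T_\lambda\psi_d+c(\kappa d-\nu x)\psi_d=0.
\end{equation}
\end{lemma}

\begin{theorem}\label{maintheorem}
Fix $N\geq1$ and $\kappa>0$ with $N^{-1}+\kappa<\delta_0$, and let $c>0$ be sufficiently small. For every smooth matrix function $B$ on $\R^{1+4}$, the operator $L_\kappa+B$ has the following properties.
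\begin{enumerate}
\item It is well posed towards the future, and so has a retarded Green's operator. If $B$ is bounded, its forward Cauchy problem is well posed in $L^2$, with the estimate \eqref{L2estimate}.
\item It is not locally solvable towards the past. In particular, it has no advanced Green's operator.
\end{enumerate}
\end{theorem}

\begin{proof}
The first part is contained in Propositions \ref{L2} and \ref{retarded}.

Solvability passes to smaller neighbourhoods of the origin, so for the second part we may assume that $B$ has compact support. Conjugation by $R_\eps$ turns $\partial_y$ into $\eps^{-4}(i+\eps^3\partial_y)$. By \eqref{adjoint},
\begin{equation*}
-\eps^2R_\eps^{-1}(L_\kappa+B)^*R_\eps=M_0+\eps^3A(q)\partial_y-\eps^2B^*\circ\iota_\eps,
\end{equation*}
where $A$ is a polynomial matrix and
\begin{equation*}
M_0(p,v)=\left(Tp-V_d^-\cdot v,\ Tv-V_d^+p\right),\qquad d=z^2.
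\end{equation*}
Thus $M_0$ is an adjoint model of $L_\kappa+B$. It does not depend on $B$, and it has controlled solutions by Lemma \ref{controlled}.

To find a growing mode, let $\Psi$ be a scalar function and set
\begin{equation*}
p=T^2\Psi,\qquad v=V_d^+T\Psi-ic\Psi\,e_2.
\end{equation*}
Since $[T,V_d^+]=ic\,e_2$, we have $Tv=V_d^+p$ identically. With $H$ as in the proof of Proposition \ref{energy},
\begin{equation*}
Tp-V_d^-\cdot v=(H+T^2)T\Psi+c(\kappa d-x)\Psi.
\end{equation*}
On functions of the form $\psi(x)e^{-Nw^2/2}$ the operator $H$ acts as $H_0+\mu^2$, with $\mu$ given by \eqref{mu}. We apply Lemma \ref{mode} with $\nu=1$ and take
\begin{equation*}
\Psi=e^{\lambda(z^2)t}\,\psi_{z^2}(x)\,e^{-Nw^2/2}\,a(y,z),
\end{equation*}
where $a\neq0$ is a test function supported close to $z=1$. Then $M_0(p,v)=0$, and $p\neq0$ because $T_\lambda$ is injective. Proposition \ref{obstruction} now applies.
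\end{proof}

\begin{corollary}
With these parameters, $L_\kappa$ is strongly hyperbolic towards the future, while its transpose $L_{-\kappa}$ is not well posed towards the future for any zeroth order term.
\end{corollary}
\begin{proof}
The reflection $(t,x)\mapsto(-t,-x)$ takes $L_{-\kappa}$ to $L_\kappa$, up to changing the signs of $v_3,v_4,v_5$ and of some of the equations. If $L_{-\kappa}+B$ were well posed towards the future, some $L_\kappa+B'$ would be locally solvable towards the past.
\end{proof}

\section{A scalar equation in four dimensions}\label{scalarsection}

The variable $w$ was used only to make $\mu$ large in Step 3 of Proposition \ref{energy}. For the scalar operator $P$ in \eqref{scalar} we can do without it, by using a resolvent estimate in place of an energy.

\begin{lemma}\label{resolvent}
Let $c,\kappa>0$ be smaller than a suitable absolute constant, and let $d\geq0$ and $\re\lambda>0$. Put $H_1=-\partial_x^2+x^2+d^2$. Then
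\begin{equation*}
K(\lambda)=H_1+\lambda^2-c\kappa d\,T_\lambda^{-1}
\end{equation*}
is a bijection from the domain of $H_1$ to $L^2(\R)$, and $\|K(\lambda)^{-1}\|\leq C/\min(1,\re\lambda)$ for an absolute constant $C$.
\end{lemma}

\begin{proof}
As $H_1$ has compact resolvent, $K=K(\lambda)$ is Fredholm of index zero, and it suffices to bound it from below. Write $\lambda=\sigma+i\tau$ and $a=c\kappa d$. The operator $T_\lambda^{-1}$ is convolution with a function bounded by $1/c$. By the Cauchy--Schwarz inequality, for every $b>0$,
\begin{equation}\label{formbound}
|(T_\lambda^{-1}u,u)|\leq\frac1c\|u\|_{L^1}^2\leq\frac{\pi}{cb}\left(\|xu\|^2+b^2\|u\|^2\right).
\end{equation}
Suppose first that $\tau^2-\sigma^2\leq(1+d^2)/2$. Using $H_1\geq1+d^2$, and \eqref{formbound} with $b=d$ if $d>0$, we get
\begin{equation*}
\re(Ku,u)\geq\left(\tfrac12-\pi\kappa\right)(H_1u,u)\geq\tfrac14\|u\|^2.
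\end{equation*}

In the remaining case we may assume $\tau>0$, by complex conjugation. Then $\tau>\max(\sigma,\frac12,\frac d2)$, and $a/\tau\leq2c\kappa$. Choose real smooth functions with $\chi_1^2+\chi_2^2=1$, such that $\chi_1$ is supported in $[-\frac12,\frac12]$ and $\chi_2$ vanishes on $[-\frac14,\frac14]$. Let $X_j$ be the Fourier multiplier with symbol $\chi_j(c\xi/\tau)$, and set
\begin{equation*}
u_j=X_ju,\qquad b=\frac{\tau}{8c},\qquad I=\|xu_2\|^2+b^2\|u_2\|^2.
\end{equation*}
For small $c$ we have $b\geq\max(1,\tau)$. By \eqref{formbound},
\begin{equation}\label{highpart}
a|(T_\lambda^{-1}u_2,u_2)|\leq\frac{8\pi a}{\tau}I\leq\tfrac12I.
\end{equation}
The Fourier transform of $u_2$ is supported in $|\xi|\geq2b$, so $\re(Ku_2,u_2)\geq I/2$. The only term of $K$ that fails to commute with $X_2$ is $x^2$, which gives
\begin{equation*}
\re(Ku_2,u_2)=\re(Ku,X_2^2u)+\|[x,X_2]u\|^2.
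\end{equation*}
Since $\|[x,X_2]\|\lesssim c/\tau\lesssim c$, it follows that
\begin{equation}\label{Ibound}
I\lesssim c^2\|u\|^2+\|Ku\|\,\|u\|.
\end{equation}
On the support of the symbol of $X_1$,
\begin{equation*}
-\im\frac1{\lambda+ic\xi}=\frac{\tau+c\xi}{\sigma^2+(\tau+c\xi)^2}\geq\frac1{3\tau}.
\end{equation*}
We combine this with \eqref{highpart} and $\|u_1\|^2\geq\|u\|^2-I$, and then use \eqref{Ibound} with $c$ small:
\begin{equation*}
\im(Ku,u)\geq2\sigma\tau\|u\|^2+\frac a\tau\left(\tfrac13\|u\|^2-CI\right)\geq\sigma\|u\|^2-C\|Ku\|\,\|u\|.
\end{equation*}
Hence $\sigma\|u\|\lesssim\|Ku\|$.
\end{proof}

\begin{theorem}\label{scalartheorem}
Fix a sufficiently small $\kappa>0$, and then let $c>0$ be sufficiently small. The operator $P$ in \eqref{scalar} is well posed towards the future on $\R^{1+3}$, and is not locally solvable towards the past.
\end{theorem}

\begin{proof}
\textit{Existence towards the future.} The Fourier transform in $y$ turns $P$ into
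\begin{equation*}
P_{\eta,z}=TW-c\kappa z^2\eta^2,\qquad W=\partial_t^2-\partial_x^2+(x^2+z^4)\eta^2.
\end{equation*}
In the unknowns $(U,\partial_tU,\partial_xU,i\eta xU,WU)$, the equation $P_{\eta,z}U=F$ is a symmetric hyperbolic system in $(t,x)$, whose generator is skew-symmetric up to a bounded operator. For $F\in C_c^\infty(\R^2)$, the solution that vanishes for $t\ll0$ is therefore smooth in $(t,x,\eta,z)$, propagates with speed at most $1$, and grows at most exponentially in $L^2$ for fixed $(\eta,z)$. For large $\re\lambda$, the Laplace transforms in $t$ satisfy
\begin{equation*}
\left(\lambda^2-\partial_x^2+(x^2+z^4)\eta^2-c\kappa z^2\eta^2T_\lambda^{-1}\right)\tilde U=T_\lambda^{-1}\tilde F.
\end{equation*}
For $\eta\neq0$, rescaling $x$ shows that the operator on the left is unitarily equivalent to $|\eta|K(|\eta|^{-1/2}\lambda)$, with $d=|\eta|^{1/2}z^2$. By Lemma \ref{resolvent}, $\tilde U$ extends holomorphically to $\re\lambda>0$, and $\|\tilde U(\lambda)\|\leq C\|\tilde F(\lambda)\|$ when $\re\lambda\geq1$ and $|\eta|\geq1$. The Paley--Wiener theorem gives
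\begin{equation}\label{scalarestimate}
\|e^{-t}U\|_{L^2(\R^2)}\leq C\|e^{-t}F\|_{L^2(\R^2)},\qquad|\eta|\geq1,\ z\in\R.
\end{equation}

Now let $F$ be the Fourier transform in $y$ of a test function $f$. For $t\leq t_1$, the solution $U$ is supported in a compact set of $(t,x,z)$ that does not depend on $\eta$. We claim that all its derivatives in $(t,x,z)$ decrease rapidly in $\eta$, in the norm of $L^2(\{t\leq t_1\})$ and uniformly in $z$, for every $t_1$.

For derivatives in $t$ this follows from \eqref{scalarestimate}. Derivatives in $x$ are then obtained by induction and interpolation from
\begin{equation*}
\partial_x^2U=\partial_t^2U+(x^2+z^4)\eta^2U-T^{-1}(F+c\kappa z^2\eta^2U).
\end{equation*}
Here $T^{-1}$ is integration along $T$ from the past, which commutes with derivatives and is bounded in $L^2$ on bounded time intervals. Finally, $\partial_z^jU$ solves the same equation as $U$, with a source built from $\partial_z^jF$ and lower $z$-derivatives of $U$ and $TU$, with polynomial coefficients. This source may be cut off after time $t_1$ without changing the solution for $t\leq t_1$, so the claim follows by induction on $j$. The inverse Fourier transform of $U$ is thus a smooth solution of $Pu=f$ that vanishes for $t\ll0$.

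\textit{Support and uniqueness.} Let $u$ be smooth and vanish for $t\leq s$, with $Pu$ compactly supported. Suppose that $(t_0,q_0)\in\supp u$ lies outside $J^+(\supp Pu)$. The function $\Theta$ of Lemma \ref{separation} then attains a negative minimum on $\supp u$, at a point near which $Pu=0$. The covector $d\Theta=5\,dt+d\ell$ is non-characteristic for $P$, since $|d\ell|_{g_0}\leq5/4$. By Holmgren's theorem \cite[Theorem 8.6.5]{H1}, a solution of an equation with analytic coefficients that vanishes on one side of a non-characteristic surface also vanishes near that surface. This is a contradiction.

\textit{Non-solvability towards the past.} With $k=6$, the operator $P$ has the adjoint model
\begin{equation*}
M_0=\left(\partial_t^2-\partial_x^2+x^2+d^2\right)T+c\kappa d,\qquad d=z^2.
\end{equation*}
For functions that vanish for $t\leq-S$, the equation $M_0\Psi=F$ is equivalent to
\begin{gather*}
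T\Psi=\varphi,\qquad\partial_t\varphi=p,\qquad\partial_tv_1=\partial_xp,\qquad\partial_tv_2=ixp,\\
\partial_tp=\partial_xv_1+ixv_2-d^2\varphi-c\kappa d\,\Psi+F.
\end{gather*}
Hence $M_0$ has controlled solutions, by Lemma \ref{controlled}. Lemma \ref{mode}, with $\nu=0$ and $\mu^2=1+d^2$, gives the growing mode $e^{\lambda(z^2)t}\psi_{z^2}(x)a(y,z)$, where $a\neq0$ is a test function supported close to $z=1$. Proposition \ref{obstruction} completes the proof.
\end{proof}

\section{Conclusions and outlook}\label{outlook}

We have shown that well-posedness of a non-characteristic Cauchy problem in one direction of time does not imply well-posedness in the other. This remains so for real polynomial coefficients that are independent of time, and under the strongest usual hypothesis on the forward problem, an $L^2$ estimate without loss. In particular, the two Green's operators in the definition of Green hyperbolicity are independent requirements, even for first order evolution systems.

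What fails towards the past is existence. Backward uniqueness still holds for $L_\kappa$ and $P$, by Holmgren's theorem. The modes responsible change at a rate proportional to $|\eta|^{1/2}$, which is compatible with two-sided well-posedness in Gevrey classes of small index \cite{Bronshtein}.

We have not tried to minimise the size of the system, and our arguments do not determine the lowest dimension in which an example with analytic coefficients exists. It would also be interesting to know whether a scalar operator of second order can be irreversible. Our mechanism uses a drifting family of modes in addition to the two families of waves, and so does not apply directly to that case.

\appendix
\section{Technical details on the model operators}\label{appendix}

\begin{proof}[Proof of Lemma \ref{controlled}]
Given $Y$, let $\Lambda_0=\sup_Y|A_2|$ and $\Lambda=\Lambda_0+1$. Let $\|U\|_j$ be the sum of the $L^2$ norms of $ZU$, where $Z$ runs over the products of at most $j$ factors from $x,w,\partial_x,\partial_w,\partial_y,\partial_z$. Put $\|U\|_{-1}=0$. The commutator of $A_1+A_2$ with such a product is a combination of shorter products, with coefficients that are bounded on $Y$.

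Suppose first that $F$ is smooth, has compact support in $q$, and is supported in $\{t\geq-S,\ (y,z)\in Y\}$. The equation $(\partial_t-A_1-A_2)U=F$ is symmetric hyperbolic in $(t,x,w)$, so it has a solution with the same properties. Skew-symmetry of $A_1$ gives
\begin{equation*}
\frac{d}{dt}\|U\|_j\leq\Lambda_0\|U\|_j+C_j\|U\|_{j-1}+\|F\|_j.
\end{equation*}
By induction on $j$,
\begin{equation*}
\sup_{t\leq0}e^{-\Lambda(t+S)}\|U(t)\|_j\leq C_j'\sup_{t\leq0}e^{-\Lambda(t+S)}\|F(t)\|_j,
\end{equation*}
with $C_j'$ independent of $S$. For a member of a controlled family, we cut off in $(x,w)$ and pass to the limit using this estimate. Sobolev's inequality converts the result into pointwise bounds, and derivatives in $t$ are estimated from the equation.
\end{proof}

\begin{proof}[Proof of Lemma \ref{mode}]
Let $\mathcal H^j$ be the Hilbert space with norm $\|(H_0+1)^{j/2}\cdot\|$, so that $\bigcap_j\mathcal H^j=\sS(\R)$. Let $h_0$ be the normalised Gaussian that spans the kernel of $H_0$, and let $\Pi$ be the orthogonal projection onto its complement. Put $\zeta_0=\kappa/(2\mu(1)^2)$, and restrict $d$ to a compact interval around $1$ on which
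\begin{equation*}
\left|\frac{\kappa d}{2\mu^2}-\zeta_0\right|\leq\frac{\zeta_0}4.
\end{equation*}
We look for $\lambda$ in the form $\lambda=i\mu+c\zeta$ with $|\zeta-\zeta_0|\leq\zeta_0/2$. In particular $\re\lambda\geq c\zeta_0/2$. In terms of $\varphi=T_\lambda\psi_d$, equation \eqref{modeequation} reads $(H_0+cR)\varphi=0$, where
\begin{equation*}
R=2i\mu\zeta+c\zeta^2+\nu(2\lambda\partial_x+c\,\partial_x^2)+(\kappa d-\nu x)T_\lambda^{-1}.
\end{equation*}

The following estimates are uniform in $\zeta$, $d$ and small $c$. If $|\xi|\leq\mu/(2c)$, then $|\lambda+ic\xi|\geq\mu/4$. Otherwise $|\lambda+ic\xi|\geq c\zeta_0/2\geq\zeta_0\mu/(4|\xi|)$. Hence $|\lambda+ic\xi|^{-1}\lesssim1+|\xi|$. It follows that $T_\lambda^{-1}:\mathcal H^1\to L^2$ and $R:\mathcal H^1\to\mathcal H^{-1}$ are uniformly bounded.

As $H_0:\Pi\mathcal H^1\to\Pi\mathcal H^{-1}$ is invertible, a Neumann series solves $\Pi(H_0+cR)\varphi=0$ with
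\begin{equation*}
\varphi=h_0+\varphi_1,\qquad\varphi_1\in\Pi\mathcal H^1,\qquad\|\varphi_1\|_{\mathcal H^1}=O(c).
\end{equation*}
This solution is holomorphic in $\zeta$ and smooth in $d$. The remaining equation is $(R\varphi,h_0)=0$. We have $(xh_0,h_0)=(\partial_xh_0,h_0)=0$, and in $L^2$
\begin{equation*}
T_\lambda^{-1}h_0=\lambda^{-1}h_0-c\lambda^{-1}T_\lambda^{-1}\partial_xh_0=\frac{h_0}{i\mu}+O(c).
\end{equation*}
Therefore
\begin{equation*}
(R\varphi,h_0)=2i\mu\zeta+\frac{\kappa d}{i\mu}+O(c)=2i\mu\left(\zeta-\frac{\kappa d}{2\mu^2}\right)+O(c).
\end{equation*}
For small $c$, Rouch\'e's theorem gives exactly one zero $\zeta(d)$ in the open disc, and it is simple. It is smooth in $d$ by the implicit function theorem.

It remains to check regularity, with $c$ now fixed. The symbol of $T_\lambda^{-1}$ is bounded together with all its derivatives, so $T_\lambda^{-1}$ is bounded on every $\mathcal H^j$, with smooth dependence on $d$. The equation for $\varphi$ has the form
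\begin{equation*}
\left(-(1-\nu c^2)\partial_x^2+x^2\right)\varphi=R'\varphi,
\end{equation*}
where $R':\mathcal H^j\to\mathcal H^{j-1}$ is bounded and smooth in $d$. The operator on the left is an isomorphism $\mathcal H^{j+1}\to\mathcal H^{j-1}$. By induction, $\varphi$ is a smooth function of $d$ with values in $\sS$. The same then holds for $\psi_d=T_\lambda^{-1}\varphi$, which is non-zero because $(\varphi,h_0)=1$.
\end{proof}

\end{document}
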